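# A tangent-space proof of the Balakrishnan–Dogra finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balakrishnan and Dogra proved that the depth 2 Chabauty–Kim set of a hyperelliptic curve is finite when its Jacobian has an isogeny factor of large multiplicity. Their proof builds a theory of equivariant generalised $p$-adic heights. We give a short proof of a stronger statement without heights, by showing that the differential of the localisation map is nowhere surjective. A final section derives their explicit equation for the Kulesz–Matera–Schost curves.

## 1. Results

Let $X$ be a smooth projective geometrically connected curve of genus at least 2 over a number field $K$, with Jacobian $J$ and base point $b\in X(K)$. Let $p$ split completely in $K$, suppose $X$ has good reduction above $p$, and fix $\mathfrak p\mid p$. The depth 2 Chabauty–Kim set $X(K_{\mathfrak p})_2\supset X(K)$ is recalled in §2.

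Until §5, $K$ is $\mathbb Q$ or imaginary quadratic. Let $\tau$ denote complex conjugation. For a representation $N$ of $G_K$ with finite image, put

$$\nu(N)=\begin{cases}\dim N^{G_K}+\dim N^{\tau=-1}&\text{if }K=\mathbb Q,\\ \dim N^{G_K}&\text{otherwise.}\end{cases}$$

This is additive in exact sequences. For an abelian variety $A/K$, put

$$\rho_f(A)=\nu(\operatorname{NS}(A_{\bar K})\otimes\mathbb Q_p),\qquad e(A)=\nu(\operatorname{End}(A_{\bar K})\otimes\mathbb Q_p).$$

**Theorem 1** (Balakrishnan–Dogra [BD2, Theorem 1.1]). *Let $X$ be hyperelliptic, with $J$ isogenous to $A^d\times B$, where $d\ge1$ and $A(K)$ has rank $r$. If*

$$\rho_f(A)d+\tfrac12d(d-1)e(A)-1>\min\{d(r-\dim A),\ r^2-(\dim A)^2\},$$

*then $X(K_{\mathfrak p})_2$ is finite.*

We prove the following stronger statement.

**Theorem 2.** *Let $X$ be hyperelliptic. Then $X(K_{\mathfrak p})_2$ is finite in each of these cases.*

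*(a) $J$ has a quotient $C$ with $\operatorname{rk}C(K)<\dim C+\rho_f(C)-1$.*

*(b) $J$ has a quotient $A^d$ with $A\ne0$ and $d\ge \operatorname{rk}A(K)+2$.*

*Theorem 2 implies Theorem 1.* A polarisation of $A$ over $K$ gives a Galois-equivariant isomorphism

$$\operatorname{NS}(A^d_{\bar K})_{\mathbb Q}\cong\operatorname{NS}(A_{\bar K})_{\mathbb Q}^{\,d}\oplus\operatorname{End}(A_{\bar K})_{\mathbb Q}^{\,d(d-1)/2}.$$

So the left side of the hypothesis is $\rho_f(A^d)-1$. The hypothesis forces $n=\dim A\ge1$. If $\rho_f(A^d)-1>d(r-n)$, apply (a) to $C=A^d$. Otherwise

$$d(r-n)\ge\rho_f(A^d)-1\ge0\quad\text{and}\quad d(r-n)>(r+n)(r-n).$$

Then $r>n$ and $d>r+n\ge r+1$, so (b) applies. ∎

### Previous work

The basic quadratic Chabauty theorem [BD1] gives finiteness when $\operatorname{rk}J(K)<\dim J+\operatorname{rk}\operatorname{NS}(J)-1$, by a dimension count. Edixhoven and Lido [EL] gave a geometric version of that method, and Dogra and Le Fourn [DF] extended it to quotients of $J$. Finiteness at sufficiently large depth is known for hyperelliptic curves over $\mathbb Q$ [EH], and a recent preprint [Z] treats general curves over $\mathbb Q$. Those results do not control depth 2.

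The only proof of Theorem 1 that I know is the original one. To pass beyond the dimension count, it embeds Selmer varieties in spaces of mixed extensions and constructs local heights on those spaces. It then proves that the global height is bilinear, using Poitou–Tate duality, and makes it equivariant under a matrix algebra [BD2, §§3–5].

### What is new

Our proof uses none of these constructions. In case (b), the Lie algebra of the fundamental group, twisted by *any* Selmer class, has $\mathbb Q_p(1)$ as a quotient representation. Since $\mathcal O_K^\times$ is finite and $\mathbb Z_p^\times$ is not, the differential of localisation cannot be surjective.

Criterion (b) also appears to be new. For an elliptic curve $A$ without complex multiplication, the second bound in Theorem 1 requires $d(d+1)>2r^2$, while (b) requires $d\ge r+2$.

Several ideas are borrowed. The use of tangent spaces of Selmer varieties is due to Kim [K4]. Lemma 4 is a Lie algebra form of the hyperelliptic splitting principle of [K3] and [BD2]. The count of units in case (a) is that of [BD2, §2]. The use of linear dependence among points of $A(K)$ goes back to Demjanenko and Manin [S, §5.2]. No result of [BD1] or [BD2] is assumed.

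The proof of Theorems 1 and 2 is complete at the end of §4.

## 2. Definitions and standard facts

Let $T_0$ be the set of primes of bad reduction, $T=T_0\cup\{v\mid p\}$, and $G=G_{K,T}$. Write $G_v$ for the local Galois groups. All cohomology is continuous. For a quotient $A$ of $J$, let $V_A$ be its $\mathbb Q_p$-Tate module. The Kummer map embeds $A(K)\otimes\mathbb Q_p$ in $H^1(G,V_A)$.

Let $U$ be the maximal 2-step quotient of the $\mathbb Q_p$-unipotent étale fundamental group of $X_{\bar K}$ at $b$. Its Lie algebra is a central extension

$$0\to Z\to L\to V\to0,\qquad V=V_J,\quad Z=(\textstyle\bigwedge^2V)/\ell .$$

Here $\ell\cong\mathbb Q_p(1)$ is the image of the dual of the cup product, and the bracket is $[x,y]=x\wedge y$.

For a cocycle $c$ with values in $U$, write $\bar c$ for its image in $V$. Write $L_c$ for $L$ with the twisted action $\sigma*y=\operatorname{Ad}(c_\sigma)\sigma y$. It is again an extension of $V$ by $Z$.

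Torsors of paths from $b$ define maps $j:X(K)\to H^1(G,U)$ and $j_v:X(K_v)\to H^1(G_v,U)$. The class $\overline{j(z)}$ is the Kummer class of $z-b$. As in [BD2], let $\mathrm{Sel}$ be the set of $c\in H^1(G,U(\mathbb Q_p))$ such that

1. $\operatorname{loc}_vc\in j_v(X(K_v))$ for $v\in T_0$ (outside $T$ this is automatic);
2. $\operatorname{loc}_vc$ is crystalline for $v\mid p$;
3. $\bar c\in J(K)\otimes\mathbb Q_p$.

Then $X(K_{\mathfrak p})_2=j_{\mathfrak p}^{-1}(\operatorname{loc}_{\mathfrak p}\mathrm{Sel})$.

We use the following foundational facts, which also underlie the original proof. A subscript dR denotes Fontaine's functor $D_{\rm dR}$.

**(F1)** ([K1], [K2]; see also [Bet, §§2–3].) For $\Gamma=G$ or $G_v$ with $v\in T$, we have $V^\Gamma=Z^\Gamma=0$. The functor $R\mapsto H^1(\Gamma,U(R))$ is represented by an affine $\mathbb Q_p$-scheme of finite type. For $v\mid p$, the crystalline classes, meaning those that become trivial in $H^1(G_v,U(R\otimes B_{\rm cris}))$, form a closed subscheme $H^1_f(G_v,U)$.

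**(F2)** ([KT].) For $v\nmid p$, the image of $j_v$ is finite. It is trivial in the case of good reduction.

**(F3)** ([O], [K2], [K4].) For $v\mid p$, the representation $L$ is crystalline, and $j_v$ takes values in $H^1_f(G_v,U)$. This scheme is isomorphic to the affine space $U_{\rm dR}/F^0$. The preimage under $j_v$ of a proper Zariski closed subset is finite.

**(F4)** ([BK, §3].) Let $v\mid p$, and let $M$ be a crystalline representation of $G_v$ with negative Frobenius weights. Then $H^1_f(G_v,M)\cong M_{\rm dR}/F^0$, functorially. In particular, $H^1_f(G_v,-)$ is exact on such representations. Its dimension is $\dim A$ for $M=V_A$, and $\dim N$ for $M=N(1)$ with $N$ of finite image.

For a $G$-representation $M$, let $S(M)\subset H^1(G,M)$ be the subspace of classes that are trivial at $T_0$ and crystalline above $p$.

**(F5)** (Kummer theory and Dirichlet's unit theorem.) If $N$ is a representation of a finite quotient $\operatorname{Gal}(K'/K)$ of $G$, restriction embeds $S(N(1))$ in $(\mathcal O_{K'}^\times\otimes N)^{\operatorname{Gal}(K'/K)}$. In particular $S(\mathbb Q_p(1))=0$. If $K=\mathbb Q$, then $(\mathcal O_{K'}^\times\otimes\mathbb Q)\oplus\mathbb Q$ is induced from the trivial representation of $\langle\tau\rangle$.

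## 3. Two lemmas

For $c\in\mathrm{Sel}$, put

$$\Theta_c=\{\xi\in S(L_c):\ \text{the image of }\xi\text{ in }H^1(G,V)\text{ lies in }J(K)\otimes\mathbb Q_p\}.$$

**Lemma 3.** *Suppose that for every $c\in\mathrm{Sel}$ there is a quotient $M$ of the $G$-representation $L_c$ such that $\Theta_c\to H^1_f(G_{\mathfrak p},M)$ is not surjective. Then $X(K_{\mathfrak p})_2$ is finite.*

*Proof.* We first compute tangent spaces. Let $\varepsilon^2=0$. The lifts to $U(R[\varepsilon])$ of a cocycle $c:\Gamma\to U(R)$ are the maps $\sigma\mapsto\exp(\varepsilon\xi_\sigma)c_\sigma$, where $\xi$ is a cocycle in $L_c\otimes R$. Acting on a lift by $\exp(\varepsilon y)$ adds the coboundary $\sigma*y-y$ to $\xi$. The stabiliser of $c$ in $U(R)$ acts linearly on $\xi$. So a lift is equivalent to the constant lift exactly when $\xi$ is a coboundary.

For $R=\mathbb Q_p$ the stabiliser is trivial, since $V^\Gamma=Z^\Gamma=0$. Thus the tangent space of $H^1(\Gamma,U)$ at $c$ is $H^1(\Gamma,L_c)$. Taking $R=B_{\rm cris}$ shows that the tangent space of $H^1_f(G_v,U)$ at a crystalline $c$ is $H^1_f(G_v,L_c)$. For such $c$ we have $L_c\otimes B_{\rm cris}\cong L\otimes B_{\rm cris}$, so $L_c$ is crystalline, with weights $-1$ and $-2$.

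Let $\Sigma$ be the Zariski closure of $\mathrm{Sel}$ in $H^1(G,U)$, with its reduced structure. By (F2), it maps to a finite reduced subscheme of $H^1(G_v,U)$ for each $v\in T_0$. It also satisfies the closed conditions 2 and 3. Hence its tangent space at any $c\in\mathrm{Sel}$ is contained in $\Theta_c$.

Suppose $X(K_{\mathfrak p})_2$ is infinite. By (F3), the morphism $\Sigma\to H^1_f(G_{\mathfrak p},U)$ is dominant. In characteristic zero it is therefore smooth on a nonempty open subset of $\Sigma$. This subset contains some $c\in\mathrm{Sel}$, because $\mathrm{Sel}$ is dense. For this $c$, the map $\Theta_c\to H^1_f(G_{\mathfrak p},L_c)$ is surjective. By (F4), so is $\Theta_c\to H^1_f(G_{\mathfrak p},M)$ for every quotient $M$, a contradiction. ∎

From now on $X$ is hyperelliptic, with involution $\iota$. The next lemma holds over any number field.

**Lemma 4.** *Let $c\in\mathrm{Sel}$, and let $u:G\to V$ be a cocycle representing*

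$$\bar c-\tfrac12\overline{j(\iota b)}\ \in\ J(K)\otimes\mathbb Q_p .$$

*For a suitable vector space splitting $L_c=V\oplus Z$, the Galois action is*

$$\sigma*(x,z)=(\sigma x,\ \sigma z+[u_\sigma,\sigma x]).$$

*Proof.* Let $\epsilon(c)\in H^1(G,\operatorname{Hom}(V,Z))$ be the class of the extension $L_c$, and let $\operatorname{ad}:V\to\operatorname{Hom}(V,Z)$ be given by the bracket. We must show that $\epsilon(c)=\operatorname{ad}(u)$. By the definition of the twisted action,

$$\epsilon(c)=\epsilon(1)+\operatorname{ad}(\bar c).$$

For $c'=j(\iota b)$, the twist $L_{c'}$ is the Lie algebra of the corresponding group based at $\iota b$. So $\iota$ induces an equivariant isomorphism $L\to L_{c'}$. It is $-1$ on $V$, and hence $+1$ on $Z$. Therefore $\epsilon(c')=-\epsilon(1)$, which gives $\epsilon(1)=-\frac12\operatorname{ad}(\bar c')$. ∎

We use the lemma as follows. Let $q:V\to V'$ and $\lambda:\bigwedge^2V'\to W$ be equivariant surjections such that $\lambda$ kills the image of $\ell$. They induce a surjection of $L_c$ onto the representation

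$$M=V'\oplus W,\qquad \sigma*(x,w)=\bigl(\sigma x,\ \sigma w+\lambda(qu_\sigma\wedge\sigma x)\bigr).\tag{1}$$

This is an extension of $V'$ by $W$. It splits if the class of $qu$ in $H^1(G,V')$ is zero.

## 4. Proof of Theorem 2

Fix $c\in\mathrm{Sel}$, with $u$ as in Lemma 4. We find the quotient required by Lemma 3.

**Case (b).** The class of $u$ maps to a $d$-tuple of vectors in $A(K)\otimes\mathbb Q_p$. This space has dimension at most $d-2$, so the vectors satisfy two independent linear relations. The coefficients of the relations define an equivariant surjection

$$q:V\to V_A^d\to V_A^2$$

that kills the class of $u$.

A polarisation of $A$ gives a Weil pairing on each factor of $V_A^2$. These are two linearly independent equivariant maps $\bigwedge^2(V_A^2)\to\mathbb Q_p(1)$. Since $\ell$ is a line, some nonzero linear combination $\lambda$ of them kills the image of $\ell$.

For this $q$ and $\lambda$, the extension (1) splits. Hence $\mathbb Q_p(1)$ is a quotient of $L_c$. The map $\Theta_c\to H^1_f(G_{\mathfrak p},\mathbb Q_p(1))$ factors through $S(\mathbb Q_p(1))=0$, and its target has dimension 1. So it is not surjective.

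**Case (a).** Let $N=\operatorname{NS}(C_{\bar K})\otimes\mathbb Q_p$ if $K=\mathbb Q$, and let $N$ be the Galois invariants of this space otherwise. Weil pairings embed $N$ equivariantly in $\operatorname{Hom}(\bigwedge^2V_C,\mathbb Q_p(1))$. Pullback to $\ell$ gives an equivariant map $N\to\mathbb Q_p$. Its kernel $N_0$ satisfies $\nu(N_0)\ge\rho_f(C)-1$.

Put $W=N_0^*(1)$. Apply (1) to the projection $q:V\to V_C$ and the evaluation map $\lambda:\bigwedge^2V_C\to W$. We obtain a quotient $M$ of $L_c$ with

$$0\to W\to M\to V_C\to0 .$$

By (F4),

$$\dim H^1_f(G_{\mathfrak p},M)=\dim C+\dim N_0.$$

For $v\in T$, the map $H^1(G_v,W)\to H^1(G_v,M)$ is injective, because $C(K_v)$ has finite torsion and so $V_C^{G_v}=0$. Together with the exactness in (F4), this shows that the kernel of $S(M)\to H^1(G,V_C)$ is the image of $S(W)$. Thus the image of $\Theta_c$ in $S(M)$ has dimension at most $\operatorname{rk}C(K)+\dim S(W)$.

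If $K=\mathbb Q$, then (F5) and Frobenius reciprocity give $\dim S(W)\le\dim N_0^{\tau=1}-\dim N_0^G$. If $K$ is imaginary quadratic, then $S(W)=0$. In both cases $\dim S(W)\le\dim N_0-\nu(N_0)$. The image of $\Theta_c$ therefore has dimension at most

$$\operatorname{rk}C(K)+\dim N_0-\rho_f(C)+1<\dim C+\dim N_0 .$$

So $\Theta_c\to H^1_f(G_{\mathfrak p},M)$ is not surjective. This proves Theorem 2, and hence Theorem 1. ∎

## 5. Complement: the Kulesz–Matera–Schost curves

The other application of generalised heights in [BD2] is an explicit equation, their Theorem 1.2. It too can be derived from Lemma 4, by letting their matrix algebra act directly on a Heisenberg group.

Let $K$ now be totally real and $a\in K$. Consider the curves

$$X:y^2=x^6+ax^4+ax^2+1,\qquad E:y^2=x^3+ax^2+ax+1,$$

with $X$ of genus 2 and $b=(0,1)$. The maps $f_1=(x^2,y)$ and $f_2=(x^{-2},yx^{-3})$ induce an isogeny $J\to E^2$.

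Put $\omega_i=x^i\,dx/2y$ and $\eta=a\omega_2+2\omega_4$. We use Coleman integrals with the convention $d\int_b^z\omega\omega'=\omega\int_b^z\omega'$. Define $F=(F_1,F_2)$ by

$$F_1(z)=\int_b^z(\omega_0\omega_1-\omega_1\omega_0)+\frac12\int_b^z\omega_0\int_{\iota b}^b\omega_1,$$

$$F_2(z)=2\int_b^z(\omega_1\eta-\omega_0\omega_3)-\frac{x(z)}2-\int_b^z\omega_0\int_{\iota b}^b\omega_3 .$$

We will see that these functions extend analytically over the points at infinity. Let $T_V\subset T_0$ consist of the primes of potential type V, where the stable reduction is two genus 1 curves meeting at a point.

**Theorem 5.** *Suppose $E(K)$ has rank 2, and let $z_0\in X(K)$ have $f_1(z_0),f_2(z_0)$ linearly independent. There are maps $\delta_v:X(K_v)\to\mathbb Q_p^2$ for $v\in T_V$, with finite image and independent of $z_0$, such that $\Phi=F+\sum_v\delta_v$ satisfies*

$$\Phi(z)\in\mathbb Q_p\,\Phi(z_0)\qquad\text{for all }z\in X(K).$$

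*For each $\delta\in\mathbb Q_p^2$, the set $\{z\in X(K_{\mathfrak p}):F(z)+\delta\in\mathbb Q_p\Phi(z_0)\}$ is finite. Finitely many such sets cover $X(K_{\mathfrak p})_2$.*

If $T_V$ is empty, this gives the equation $F_1(z)F_2(z_0)=F_1(z_0)F_2(z)$ of [BD2]. In general, $\delta_v$ is a linear function of the local class in $H^1(G_v,\operatorname{Sym}^2V_E)$ defined below. Hypothesis (H) of [BD2] makes that class a fixed vector times their quantity $\pi_v(z)-\pi_v(b)$, which gives their correction terms.

There is one qualification. In [BD2] the zero set of the determinant is called finite without assuming $\Phi(z_0)\ne0$. If $\Phi(z_0)=0$, the determinant vanishes identically. I do not exclude this case, and I see no argument in [BD2] that does. Theorem 5 supplies a finite set in either case.

*Proof.* Put $W=\operatorname{Sym}^2V_E$.

**Step 1: $S(W)=0$.** As in [BD2], this rests on the vanishing of an adjoint Selmer group. By [NT, Theorem 5.5], an elliptic curve over a totally real field $K$ has $H^1_f(K,\operatorname{ad}V_E)=0$, unless it has complex multiplication by a field $k\subset K(\mu_{p^\infty})$. That exception cannot occur here. The quadratic extension $kK/K$ is unramified above $p$ by good reduction, whereas $K(\mu_{p^\infty})/K$ is totally ramified there.

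Since $W^*(1)=\operatorname{ad}^0V_E$ and $W^G=0$, the Euler characteristic formula [FP, II.2.2.2] gives

$$\dim H^1_f(K,W)\le\sum_{v\mid p}\dim W_{\rm dR}/F^0-\sum_{v\mid\infty}\dim W^{G_v}=2[K:\mathbb Q]-2[K:\mathbb Q]=0.$$

Consequently, a class $\gamma\in H^1(G,W)$ that is crystalline above $p$ is determined by its localisations at $T_0$. So there are linear maps $\mu_v:H^1(G_v,W)\to H^1_f(G_{\mathfrak p},W)$ such that every such $\gamma$ satisfies

$$\operatorname{loc}_{\mathfrak p}\gamma+\sum_{v\in T_0}\mu_v(\operatorname{loc}_v\gamma)=0.\tag{2}$$

**Step 2: the Heisenberg group.** Identify $V=V_E^2$ and put $\lambda(\alpha\wedge\alpha')=\alpha_1\alpha_2'-\alpha_2\alpha_1'\in W$. The automorphism $(x,y)\mapsto(-x,y)$ acts trivially on $\ell$ and negates $\lambda$, so $\lambda(\ell)=0$. Let $H=V\times W$, with the diagonal Galois action and the product

$$(\alpha,w)(\alpha',w')=(\alpha+\alpha',\ w+w'+\tfrac12\lambda(\alpha\wedge\alpha')).$$

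Each matrix $m\in M_2(\mathbb Q_p)$ acts by the equivariant endomorphism $(\alpha,w)\mapsto(m\alpha,\det(m)w)$.

We have $f_i\circ\iota=-f_i$ and $f_2(b)=O$. So in Lemma 4 with $c=1$ we may take $u=(\beta_1,0)$, where $\beta_1$ is a Kummer cocycle of $f_1(b)$. Then $\beta=(u,0)$ is a cocycle in $H$, crystalline above $p$. Lemma 4 identifies the quotient of $U$ defined by $\lambda$ with the twist of $H$ by $\beta$.

Pushing out and multiplying on the right by $\beta$ therefore gives maps $c\mapsto\tilde c$ from $H^1(\Gamma,U)$ to $H^1(\Gamma,H)$, preserving crystalline classes. Write $\tilde\jmath(z)$ for the class attached to a point $z$. Its image in $H^1(\Gamma,V_E)^2$ is $(f_1(z),f_2(z))$.

**Step 3: the relation.** For $v\in T_0$, we have $H^0(G_v,V)=0$, so $H^1(G_v,V)=0$ by local duality and the local Euler characteristic formula. Hence $H^1(G_v,W)\to H^1(G_v,H)$ is bijective. Call its inverse $h_v$.

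For $v\mid p$, there is a functorial isomorphism $H^1_f(G_v,H)\cong H_{\rm dR}/F^0$, as in (F3). Let $e_0,e_1$ be the basis of $(V_E)_{\rm dR}$ dual to $\omega_E=dx/2y$ and $x\omega_E$, so that $e_1$ spans $F^0$. Every coset has a representative $((s_1e_0,s_2e_0),w)$, with $w$ unique modulo $F^0$. Define $h_v$ to be the class of $w$ in

$$H^1_f(G_v,W)=W_{\rm dR}/F^0=\mathbb Q_pe_0^2\oplus\mathbb Q_pe_0e_1 .$$

In both cases, for $\gamma$ in the target of $h_v$,

$$h_v((m\cdot c)\gamma)=\det(m)\,h_v(c)+\gamma.\tag{3}$$

Since $\operatorname{diag}(1,0)$ fixes $\beta=\tilde\jmath(b)$, this gives $h_v(\tilde\jmath(b))=0$.

Let $c\in\mathrm{Sel}$. The points $f_1(z_0),f_2(z_0)$ form a basis of $E(K)\otimes\mathbb Q_p$. So for some $m$, the classes $\tilde c$ and $m\cdot\tilde\jmath(z_0)$ have the same image in $H^1(G,V)$. Hence $\tilde c=(m\cdot\tilde\jmath(z_0))\gamma$ for some $\gamma\in H^1(G,W)$.

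This $\gamma$ is crystalline above $p$. Indeed, $H^1(G_v,W)$ acts freely on $H^1(G_v,H)$ because $V^{G_v}=0$, and $W_{\rm dR}/F^0$ acts transitively on the fibres of $H_{\rm dR}/F^0\to V_{\rm dR}/F^0$. By (2) and (3), the function $\Psi=h_{\mathfrak p}+\sum_{v\in T_0}\mu_vh_v$ satisfies

$$\Psi(\tilde c)=\det(m)\,\Psi(\tilde\jmath(z_0)).\tag{4}$$

Only primes in $T_V$ contribute to the sum. There are three cases.

- If $X$ has potentially good reduction, then $h_v\circ\tilde\jmath$ vanishes over a finite extension by (F2). Restriction is injective on $H^1(G_v,W)$, so it vanishes over $K_v$.
- If $E$ has potentially multiplicative reduction, the Tate curve shows that $W$ and $W^*(1)$ have no $G_v$-invariants. Hence $H^1(G_v,W)=0$.
- Otherwise $J$ has potentially good reduction and $X$ does not, which means $v\in T_V$.

**Step 4: symmetry at $\mathfrak p$.** Put $h=h_{\mathfrak p}\circ\tilde\jmath$, a locally analytic function on $X(K_{\mathfrak p})$. We claim that $dh$ is $\iota$-invariant.

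The class $\tilde\jmath(z)$ is that of the section defined by $z$ in the pushout $H\rtimes G_{\mathfrak p}$ of $\pi_1(X_{K_{\mathfrak p}})$. The involution induces an automorphism of this group, defined up to conjugation by $H$, which is $-1$ on $V$. It sends the standard section to some cocycle $\gamma$.

The classes $\tilde\jmath(z)$ and $\tilde\jmath(\iota z)$ have opposite images in $H^1(G_{\mathfrak p},V)$, so $\bar\gamma$ is a coboundary. After conjugating, we may assume $\gamma$ takes values in $W$. The automorphism of $H$ is then equivariant. It equals the matrix $-1$, since $\operatorname{Hom}_{G_{\mathfrak p}}(V,W)=0$ by weights. Now (3) gives $h(\iota z)=h(z)+\gamma$, proving the claim.

**Step 5: the formula.** Let $Y=X\setminus\{\infty^\pm\}$. We use the standard de Rham description of $j_{\mathfrak p}$ ([K2, §1], [Bes]). Comparing the Frobenius-invariant path with an algebraic section of $F^0$ of the path torsor over $Y$ writes $j_{\mathfrak p}(z)=g(z)F^0$. Here $g$ is a Coleman function and $g^{-1}dg$ is an algebraic form on $Y$. Its image in $H^1_{\rm dR}(Y)\otimes V_{\rm dR}$ is the tautological class, up to a sign that will not matter.

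Pushing out and twisting replace $g$ by a constant left translate of its image under a homomorphism that is the identity on $V_{\rm dR}$. So the same description holds for $\tilde\jmath$. Write $g=(\alpha,w)$, with $\alpha_i=s_ie_0+t_ie_1$. The group law gives

$$h=w-\tfrac12(s_1t_2-s_2t_1)e_0e_1,\qquad g^{-1}dg=(d\alpha,\ dw-\tfrac12\lambda(\alpha\wedge d\alpha)).$$

Therefore, modulo algebraic forms on $Y$,

$$dh\equiv\tfrac12(s_1\,ds_2-s_2\,ds_1)\,e_0^2+(t_1\,ds_2-t_2\,ds_1)\,e_0e_1.\tag{5}$$

Put $I_i(z)=\frac12\int_{\iota z}^z\omega_i$ and $I_\eta(z)=\frac12\int_{\iota z}^z\eta$. These are the primitives that are odd under $\iota$. Direct calculation gives

$$f_1^*\omega_E=2\omega_1,\quad f_1^*(x\omega_E)=2\omega_3,\quad f_2^*\omega_E=-2\omega_0,\quad f_2^*(x\omega_E)=-2\eta+d(y/x).$$

By [BK, Example 3.10.1], $s_i=\int_O^{f_i(z)}\omega_E$. Hence $(s_1,s_2)=(2I_1,-2I_0)$. Also $(t_1,t_2)=(2I_3,-2I_\eta)$, up to regular functions on $Y$.

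The automorphism $(x,y)\mapsto(-x,-y)$ fixes $\omega_0$ and $\eta$ and exchanges $b$ with $\iota b$. Thus $I_0(b)=I_\eta(b)=0$, and

$$dF_1=I_1\omega_0-I_0\omega_1,\qquad dF_2=2(I_\eta\omega_1-I_3\omega_0)-\tfrac12dx .$$

Both forms are $\iota$-invariant. The first is regular at $\infty^\pm$. So is the second, because of the expansions

$$I_\eta=\pm\tfrac12x^2+O(1),\qquad \omega_1=\pm(\tfrac12x^{-2}+O(x^{-4}))\,dx,\qquad I_3\omega_0=O(x^{-2})\,dx .$$

By (5), the form $d(h+2F_1e_0^2-2F_2e_0e_1)$ is algebraic on $Y$. It is regular at $\infty^\pm$, and it is $\iota$-invariant by Step 4. Since $\iota$ acts as $-1$ on holomorphic forms, it is zero. A Coleman function with zero differential is constant, and $h$, $F_1$, $F_2$ all vanish at $b$. Hence

$$h=-2F_1e_0^2+2F_2e_0e_1 .$$

In the basis $-2e_0^2,\ 2e_0e_1$, equation (4) is the asserted relation, with $\delta_v=\mu_v\circ h_v\circ\tilde\jmath$. These maps have finite image by (F2). Finally, $c\mapsto h_{\mathfrak p}(\tilde c)$ is a surjective morphism from $H^1_f(G_{\mathfrak p},U)$ to a plane. By (F3), the preimage in $X(K_{\mathfrak p})$ of any line or point is finite. Since (4) holds on all of $\mathrm{Sel}$, the remaining assertions follow. ∎
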